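# The Brightest Scars: Extreme Wavefunction Intensities in Quantum Chaotic Maps

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the largest phase-space intensities in the eigenbasis of a single quantum chaotic map, obtained by adding vanishingly weak noise to a quantized Anosov map of dimension $N$. Let $S_*$ be the highest peak of the linear scar envelopes. The largest intensity is asymptotic to $\max(2,S_*)\log N$. At $S_*=2$ there is a transition: the brightest spot moves onto a periodic orbit, and the scale of its Gumbel fluctuations jumps from $1$ to $S_*$. Every periodic orbit, however unstable, carries the highest peak of $N^{1-1/S_p+o(1)}$ eigenstates, where $S_p$ is the height of its own envelope. The proofs rest on a Poisson limit theorem for rare eigenstates of an arbitrary weakly perturbed unitary matrix.

## I. INTRODUCTION

A scar is an excess of eigenstate intensity near an unstable periodic orbit [1]. In the theory reviewed by Kaplan [2], the intensity on the orbit is a Porter–Thomas variable multiplied by an envelope computed from the linearized dynamics. If the envelope has height $S$, the tail $e^{-Y}$ of random matrix theory (RMT) is stretched to roughly $e^{-Y/S}$.

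That prediction concerns one eigenstate, picked at random from an ensemble of systems. It leaves open what a single system looks like. How bright is the brightest spot among its $N$ eigenstates, and is that spot a scar? How many eigenstates have their highest peak on a given orbit? These questions involve all eigenstates jointly, and events of probability as small as $1/N$. We answer them with proofs. Three comments fix the scope.

(i) Our theorems hold with probability tending to one for a realization of a weakly noisy map. Gaussian statistics and independence of eigenstates are derived, not assumed. We prove nothing about the bare map, and some restriction is unavoidable: unperturbed cat maps can have intensities of order $N/\log N$ [3].

(ii) A scar occupies $O(1)$ of the $N$ Planck cells. Nevertheless, for $S_*>2$ it changes the *leading constant* in the sup norm of the eigenbasis from the RMT value $2\log N$.

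(iii) The noise breaks time reversal, so all overlaps are complex.

Section II recalls earlier work. Section III defines the model, states the main theorem and collects the short-time information. Section IV proves the Poisson limit theorem, Section V applies it to scars, and Section VI concludes.

## II. EARLIER WORK

### A. Scars and large intensities

The envelope is due to Heller [1], and its product with Porter–Thomas fluctuations to Kaplan and Heller [4]. Kaplan [5] derived the ensemble-averaged tail heuristically. A joint Gaussian law for the components of one eigenstate near an orbit was conjectured and tested by Creagh, Lee and Whelan [6,7]. Nonnenmacher and Voros [8] studied numerically the Husimi sup norms of the most strongly scarred states.

### B. Extremes of random eigenvectors

Maxima of Haar-distributed vectors and matrices are treated in [9,10]. Gumbel laws for Wigner eigenvectors appear in [11,12], and the extremes within one eigenvector of the Rosenzweig–Porter model in [13]. These works do not include scars. We know of no earlier derivation of the transition or of the counting law below.

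Our tools are standard: the Kac–Rice formula, size-bias coupling for Poisson approximation [14], transport inequalities [15], and the inequalities of Anderson and Ehrhard [16]. The new step is the coupling of Section IV C. It makes one eigenstate exceptionally bright while barely changing the others.

## III. LINEAR THEORY AND THE ENSEMBLE

### A. The model and the main result

Let $f$ be an Anosov map of the unit torus, consisting of a quantizable cat map followed by a smooth kick with potential $V(q)$. Let $U_0$ be its usual quantization on $\mathbb C^N$, with $\hbar=1/2\pi N$. The circular coherent states satisfy $N\int|x\rangle\langle x|\,dx=1$, and $\langle x|x\rangle=1$ up to exponentially small terms. The intensity of a normalized state $\psi$ is $N|\langle x|\psi\rangle|^2$, which has mean one. Write $L=\log N$.

With $W$ Haar distributed on $U(N)$ and $\rho=1-\gamma$, put
$$U=U_0\,(W+\rho)(1+\rho W)^{-1}. \tag{1}$$
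This is the Poisson kernel ensemble of scattering theory [17]. Invariance under $W\to e^{i\alpha}W$ gives $\mathbb E\,U^t=\rho^tU_0^t$ for $t\ge0$. Hence $\mathbb E|(U^t-U_0^t)\phi|^2\le2\gamma t$ for every unit vector $\phi$, and the true quantum dynamics is retained for times $t\ll1/\gamma$.

Let $U\psi_n=e^{i\theta_n}\psi_n$. The peak intensity of the $n$-th eigenstate is
$$H_n=\max_x N|\langle x|\psi_n\rangle|^2 .$$

Let $x_0$ lie on a periodic orbit $p$ of period $\tau$. Let $\hat D$ quantize $Df^\tau(x_0)$ on $L^2(\mathbb R)$, and let $|\zeta\rangle$ be the coherent states there with $\hbar=1$. The linear envelope and its height are
$$S_{\rm lin}(\zeta,\alpha)=\sum_{k\in\mathbb Z}e^{-ik\alpha}\langle\zeta|\hat D^k|\zeta\rangle,\qquad S_p=\max_{x_0\in p,\ \zeta,\ \alpha}S_{\rm lin}(\zeta,\alpha). \tag{2}$$
The envelope has mean one in $\alpha$ and is not constant, so $S_p>1$. Also $S_p\to1$ as $\tau\to\infty$, so $S_*=\max_pS_p$ is attained by finitely many orbits. We say that a point is *on* $p$ if it is within distance $L/\sqrt N$ of $p$.

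**Theorem 1.** *Suppose that $\gamma\to0$ and $\gamma L/\log L\to\infty$. Put $y_*=\max(2,S_*)$ and $I(y)=\min(y-1,\,y/S_*)$. The following hold in probability as $N\to\infty$.*

*(a) For $1<y<y_*$, the number of $n$ with $H_n>yL$ is asymptotic to its ensemble mean, which is $N^{1-I(y)+o(1)}$.*

*(b) We have $\max_nH_n/L\to y_*$. If $S_*>2$, the maximum lies on an orbit with $S_p=S_*$. If $S_*<2$, it avoids any given orbit.*

*(c) Let $\ell=1$ if $S_*<2$ and $\ell=S_*$ if $S_*>2$. There are constants $m_N\sim y_*L$ such that*
$$\Pr\big(\max_nH_n\le m_N+\ell u\big)\to\exp(-e^{-u}).$$

*(d) For every periodic orbit $p$, the number of eigenstates whose intensity is maximal on $p$ is $N^{1-1/S_p+o(1)}$.*

*(e) There is an absolute constant $\kappa>0$ such that the lower bound $\max_nH_n\ge(S_*-o(1))L$ holds under the weaker assumption $N^{-\kappa}\le\gamma\to0$.*

Suppose the stable and unstable directions at a point of $p$ are orthogonal, and let $\lambda$ be the instability exponent per period. Then
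$$S_p=\sum_k(\cosh\lambda k)^{-1/2},$$
and in general this sum is an upper bound. It equals $2$ at $\lambda\approx2.68$. For the cat map $\left(\begin{smallmatrix}1&2\\2&5\end{smallmatrix}\right)$, the origin has $\cosh\lambda k=1,3,17,99,\dots$ and $S_p\approx2.98$. About $N^{0.66}$ eigenstates therefore peak at this one point.

### B. Short-time information

Define
$$P(\theta)=\sum_{t\in\mathbb Z}\rho^{|t|}e^{-it\theta}U_0^t,\qquad d(\theta)=\frac{{\rm tr}\,P(\theta)}N .$$
Then $\gamma/2\le P\le2/\gamma$ and $\int d\,d\theta/2\pi=1$. Put $K(x,x')=\langle x|P(\theta)|x'\rangle$ and $S(x,\theta)=K(x,x)/d(\theta)$.

We use the standard propagation theorem for coherent states [18]. For each $\eta>0$ there is $c>0$ such that, uniformly for $|t|\le cL$:

* $U_0^t|x\rangle$ equals, up to a phase and an error $O(N^{-1/4})$ in norm, the Gaussian centered at $f^tx$ and squeezed by $Df^t(x)$.
* $\langle x'|U_0^t|x\rangle=O(N^{-10})$ if ${\rm dist}(x',f^tx)\ge N^{-1/2+\eta}$.

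Near a periodic point, for fixed $k$ and bounded $\zeta=(x-x_0)/\sqrt\hbar$, the operator $U_0^{k\tau}$ acts on $|x\rangle$ as $(e^{i\phi}\hat D)^k+o(1)$. Here $\phi$ is the action phase of the orbit.

The overlap of a circular Gaussian with one squeezed by $D$ is at most $C\|D\|^{-1/2}$. By hyperbolicity there is therefore $\lambda_0>0$ with
$$|\langle x'|U_0^t|x\rangle|\le Ce^{-\lambda_0|t|/2},\qquad |t|\le cL. \tag{3}$$

**Lemma 1.** *Assume $\gamma\to0$ and $\gamma L/\log L\to\infty$, and fix $\eta>0$. For large $N$, uniformly in $\theta$:*

*(i) $d\to1$, and $|S(x,\theta)-1|\le\eta$ outside the $r_0\sqrt\hbar$-neighborhoods of finitely many periodic orbits. These orbits and $r_0$ depend only on $\eta$.*

*(ii) $S(x_0+\sqrt\hbar\,\zeta,\theta)=S_{\rm lin}(\zeta,\tau\theta-\phi)+o(1)$, uniformly for bounded $\zeta$.*

*(iii) $K(x,x_1)\to0$ uniformly when $x_1$ is within $O(\sqrt\hbar)$ of $p$ and $x$ is not on $p$.*

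*(iv) There is a set $\mathcal X$ of at least $N^{1-\eta}$ points on which the matrix $K(x,x')/d$ is at least $1-2\eta$ times the identity.*

*Proof.* The terms of $P$ with $|t|>cL$ have total norm at most $2\rho^{cL}/\gamma=o(1)$. By Eq. (3), those with $T<|t|\le cL$ contribute $O(e^{-\lambda_0T/2})$ to $K$. For $|t|\le T$ we have $\rho^{|t|}\to1$, and
$$|\langle x|U_0^t|x'\rangle|\le C\exp[-c_T\,{\rm dist}(x,f^tx')^2/\hbar]+o(1).$$
The fixed points of $f^t$, $t\neq0$, are finite in number and nondegenerate. Hence ${\rm dist}(x,f^tx)\ge c_T\,{\rm dist}(x,{\rm Fix}\,f^t)$ for $0<|t|\le T$. Letting $N\to\infty$ and then $T\to\infty$ proves (i)–(iii) for $K$. Since $K$ is bounded and $d=\int K(x,x)\,dx$, it also gives $d\to1$.

For (iv), choose $2N^{1-\eta}$ independent uniform points and put $r=N^{-1/2+\eta/8}$. Discard those in the neighborhoods of (i). Also discard both members of any pair $x\ne x'$ with ${\rm dist}(x',f^tx)<r$ for some $|t|\le cL$. Because $f$ preserves area, a point is discarded with probability $O(LN^{-3\eta/4}+N^{-1})$. So some choice retains half the points.

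On the retained points, the terms $|t|\le cL$ have off-diagonal entries $O(LN^{-10})$ and diagonal entries at least $1-\eta-o(1)$. The Gram matrix of these coherent states has norm $1+o(1)$, so the remaining terms contribute a matrix of norm $o(1)$. ∎

## IV. NONLINEAR THEORY OF RARE EIGENSTATES

In this section $U_0$ is *any* unitary matrix. Let $\mathcal A$ be a set of vectors of norm at most $2$ that has a $1/N$-net of at most $N^5$ elements. A single test state qualifies, and so does the set of all coherent states. Put
$$[\psi]=\sup_{a\in\mathcal A}|\langle a|\psi\rangle|,\qquad \mathcal N(h)=\#\{n:\sqrt N[\psi_n]>h\},\qquad\Lambda(h)=\mathbb E\,\mathcal N(h).$$

**Theorem 2.** *There is an absolute constant $\kappa>0$ with the following property. Let $N^{-\kappa}\le\gamma\le1/2$ and $\delta=N^{-1/3}$. Suppose that $h=h_N$ satisfies $\Lambda(h-\delta)/\Lambda(h+\delta)\to1$.*

*If $\Lambda(h)\to\infty$, then $\mathcal N(h)/\Lambda(h)\to1$ in probability. If $\Lambda(h)\to\mu\in(0,\infty)$, then $\mathcal N(h)$ converges in law to a Poisson variable of mean $\mu$.*

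Below, $\lesssim$ hides factors $C(L/\gamma)^C$ with an absolute exponent. We choose $\kappa$ so small that each such factor is at most $N^{1/40}$ for large $N$.

### A. One eigenstate

For a unit vector $u\in\mathbb C^n$, let $X_u=|u\rangle\langle u|+X'$. Here $X'$ is a random unitary on $u^\perp$ with density $|\det(1-X')|^2/n$ relative to Haar measure.

Let $C(\theta)$ be an analytic path of unitaries and let $X$ be Haar distributed on $U(n)$. For $F\ge0$, with $u$ counted up to phase and $du$ the uniform probability on the sphere,
$$\mathbb E\sum_{Xu=C(\theta)u}F(\theta,u,X)=n\int\frac{d\theta}{2\pi}\int du\;\big|\langle u|C^\dagger\partial_\theta C|u\rangle\big|\;\mathbb E\,F(\theta,u,C(\theta)X_u). \tag{4}$$

To see this, note that $C(\theta)^\dagger X$ is Haar distributed for each $\theta$. By Weyl's integration formula its eigenpairs $(e^{i\alpha},u)$ have intensity $n\,d\alpha\,du/2\pi$. Given such a pair, the matrix is distributed as $e^{i\alpha}X_u$. The eigenphase moves with speed $|\langle u|C^\dagger\partial_\theta C|u\rangle|$. The area formula counts crossings of a level $\alpha$, averaged over $\alpha$, and invariance under $X\to e^{i\alpha}X$ makes all levels equivalent. This proves Eq. (4).

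Now set $Q=e^{i\theta}U_0^\dagger$ and
$$B(\theta)=(Q-\rho)(1-\rho Q)^{-1},\qquad R(\theta)=\sqrt{1-\rho^2}\,(1-\rho Q)^{-1}.$$
The matrix $B$ is unitary, $B^\dagger\partial_\theta B=iP$ and $R^\dagger R=P$. Substitute $\psi\propto(1+\rho W)v$ in $U\psi=e^{i\theta}\psi$. The eigenvalue equation becomes
$$Wv=B(\theta)v,\qquad \psi=\psi(\theta,v)=\frac{Rv}{\sqrt w}=\frac{(1+\rho W)v}{\sqrt{(1-\rho^2)w}},\qquad w=\langle v|P|v\rangle. \tag{5}$$
Thus Eq. (4) applies with $C=B$ and speed $w$. Write $\Pi_{\theta,v}$ for the law of $W=B(\theta)X_v$. It is the ensemble conditioned on the eigenpair $(\theta,v)$.

Let $g$ be a standard complex Gaussian vector. Taking $v=g/|g|$ gives
$$\mathbb E\sum_nF(\theta_n,\psi_n)=\int\frac{d\theta}{2\pi}\,\mathbb E\big[\,|Rg|^2F(\theta,Rg/|Rg|)\big]. \tag{6}$$

### B. The other eigenstates

Under $\Pi_{\theta,v}$, give the conditioned eigenpair the index $0$. Denote the others by $(\theta_l,v_l)$, $l\ge1$, with $v_l$ normalized. Put $z_l=e^{i\theta_l}$ and
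$$\Delta_k=\sum_{l\ne k}|z_k-z_l|^{-1}.$$

**Lemma 2.** *Fix $\theta$ and unit vectors $v,b$. Under $\Pi_{\theta,v}$ we have $\mathbb E\Delta_0\lesssim N$. Moreover, with probability $1-O(N^{-10})$, for all $l\ge1$,*
$$|\langle v|v_l\rangle|+[\psi_l]+\frac{|\langle b|(X_v-1)v_l\rangle|}{|z_l-z_0|}\lesssim N^{-1/2}. \tag{7}$$

*Proof.* Direct calculation gives
$$B(\theta)^\dagger B(\theta')=1+\omega M,\qquad\omega=e^{i(\theta'-\theta)}-1,\qquad M=R(\theta)^\dagger R(\theta').$$
The Hermitian part of $(1-\rho^2e^{i(\theta'-\theta)})M/(1-\rho^2)$ is $\frac12[P(\theta)+P(\theta')]$. In block form with respect to $\mathbb Cv\oplus v^\perp$, it follows that $|M_{00}|\ge\gamma^2/4$.

Almost surely $\theta_l\ne\theta$. Write $v_l=cv+u$ with $u\perp v$. At $\theta'=\theta_l$, the equation $X_vv_l=(1+\omega M)v_l$ reads
$$c=-\frac{M_{01}u}{M_{00}},\qquad X'u=\tilde C(\theta')u,\qquad \tilde C=1+\omega\Big(M_{11}-\frac{M_{10}M_{01}}{M_{00}}\Big).$$
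For any $u$ and this value of $c$, the unitary $1+\omega M$ sends $cv+u$ to $cv+\tilde Cu$. So $\tilde C$ is unitary. Also $\|\partial_{\theta'}\tilde C\|\lesssim1$.

Let $e(\theta')$ be any deterministic family of vectors, and first take $X'$ to be Haar. By Eq. (4), the expected number of solutions with $|\langle e(\theta_l)|u\rangle|>LN^{-1/2}|e(\theta_l)|$ is $\lesssim Ne^{-L^2/2}$. For Haar $X'$ one has $\mathbb E|\det(1-X')|^4=O(N^4)$ [19]. By Cauchy–Schwarz, this event therefore has superpolynomially small probability under $\Pi_{\theta,v}$ too.

Applying the bound first to $c$, we obtain $|\langle e(\theta_l)|v_l\rangle|\lesssim N^{-1/2}|e(\theta_l)|$. Now take $e=v$, then $e=M^\dagger b$, and then $e=R(\theta')^\dagger a$ for $a$ in the net. This gives Eq. (7).

Finally, the eigenphases of $B(\theta')^\dagger W$ decrease with speed at most $2/\gamma$. At $\theta'=\theta$ they are $0$ and the eigenphases $\alpha_j\in(-\pi,\pi]$ of $X'$. Each branch crosses $2\pi\mathbb Z$ at most $1+2/\gamma$ times. Branch $j$ cannot cross until $|\theta'-\theta|\ge\gamma|\alpha_j|/2$, and the branch starting at $0$ cannot cross again until $|\theta'-\theta|\ge\pi\gamma$. Hence $\Delta_0\lesssim1+\sum_j|\alpha_j|^{-1}$.

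The $\alpha_j$ are Haar eigenphases conditioned on an eigenphase at $0$. Their intensity is at most $CN\min(1,N^2\alpha^2)$, so $\mathbb E\Delta_0\lesssim N$. ∎

### C. Brightening one eigenstate

Write $\Lambda=\Lambda(h)$, which is bounded below in both cases of Theorem 2. Let $\nu_\theta$ be the probability measure $(w/d)\,dv$. Let $\chi(\theta)$ be the $\nu_\theta$-probability of the event $\sqrt N[\psi(\theta,v)]>h$, and let $\nu'_\theta$ be $\nu_\theta$ conditioned on this event. Then $\Lambda=N\int d\,\chi\,d\theta/2\pi$.

*The coupling.* Draw $\theta$ with density $Nd\chi/2\pi\Lambda$. On the sphere, a law with density at most $A$ lies within squared Wasserstein distance $C(\log A)/N$ of the uniform law [15]. The densities of $\nu_\theta$ and $\nu'_\theta$ are at most $4/\gamma^2$ and $4/(\gamma^2\chi)$. Jensen's inequality gives $\mathbb E\log(1/\chi)\le\log(N/\Lambda)$. We can therefore draw $v\sim\nu_\theta$ and $v'\sim\nu'_\theta$ with
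$$\mathbb E|v-v'|^2\le CL/N .$$

Adjust the phase of $v'$ so that $v'=v\cos\epsilon+b\sin\epsilon$, with a unit vector $b\perp v$ and $0\le\epsilon\le\pi/2$. Then $\mathbb E\,\epsilon\lesssim N^{-1/2}$. Given $(\theta,v,v')$, draw $X_v$ and set
$$\Gamma=\epsilon\big(|b\rangle\langle v|-|v\rangle\langle b|\big),\qquad X_s=e^{s\Gamma}X_ve^{-s\Gamma},\qquad W_s=B(\theta)X_s,\qquad0\le s\le1 .$$
Conditionally, $W_s$ has law $\Pi_{\theta,e^{s\Gamma}v}$. By Eq. (4), the densities of the two endpoints relative to Haar measure are
$$W_0:\quad\frac1\Lambda\sum_n\chi(\theta_n),\qquad\qquad W_1:\quad\frac{\mathcal N(h)}\Lambda . \tag{8}$$

*The first endpoint is almost Haar.* By Eq. (6), $d\chi$ is the average of a $\theta$-independent function against the complex Gaussian law of covariance $P(\theta)$. That function is $N^{-1}$ times the squared norm, multiplied by an indicator. The logarithmic $\theta$-derivative of the Gaussian density is
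$$\sum_j\frac{\partial_\theta P_j}{P_j}\,(|g_j|^2-1),\qquad\Big|\frac{\partial_\theta P_j}{P_j}\Big|\le\frac2\gamma,$$
where $P_j$ are the eigenvalues of $P$. Its moment norm of order $2L$ is $\lesssim\sqrt N$. Hölder's inequality gives $|\partial_\theta(d\chi)|\lesssim\sqrt N\,(d\chi)^{1-1/L}$. Integrating, and using Jensen's inequality and $(N/\Lambda)^{1/L}=O(1)$, we find
$$\sup\chi+\int|\partial_\theta\chi|\,d\theta\lesssim\Lambda N^{-1/2}. \tag{9}$$

Let $\alpha_j(\theta)$ be the eigenphases of $B(\theta)^\dagger W$, and put $\xi(\theta)=\sum_j(\{\alpha_j/2\pi\}-\frac12)$, with braces denoting the fractional part. Counting crossings, the number of $\theta_n$ in $(0,\theta]$ is
$$\frac N{2\pi}\int_0^\theta d+\xi(\theta)-\xi(0).$$
For Haar $W$, the Fourier series of $\xi$ gives $\mathbb E\xi^2=\sum_{k\ge1}\min(k,N)/2\pi^2k^2=O(L)$. Integration by parts and Eq. (9) show that the first density in Eq. (8) differs from $1$ by $\lesssim N^{-1/2}$ in $L^2$. So $W_0$ is Haar up to $o(1)$ in total variation.

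*The other eigenstates barely move.* Let $U_s$ be obtained from $W_s$ by Eq. (1), and follow its eigenpairs analytically in $s$. The eigenvalue $z_0$ stays fixed. With $v_s=e^{s\Gamma}v$ and $b_s=e^{s\Gamma}b$, put
$$c_l=\langle v_s|v_l\rangle,\qquad\beta_l=\langle b_s|(X_s-1)v_l\rangle ,$$
so that $c_0=1$ and $\beta_0=0$. Differentiation in $s$ gives
$$U^\dagger\dot U=(1-\rho^2)(1+\rho W^\dagger)^{-1}\,W^\dagger\dot W\,(1+\rho W)^{-1},\qquad W^\dagger\dot W=X_s^\dagger\Gamma X_s-\Gamma .$$
By Eq. (5),
$$J_{lk}\equiv\langle\psi_l|U^\dagger\dot U|\psi_k\rangle=\frac{\epsilon\,(\bar\beta_lc_k-\bar c_l\beta_k)}{\sqrt{w_lw_k}} .$$
First-order perturbation theory, with a suitable choice of phases, reads
$$\dot z_k=z_kJ_{kk},\qquad\dot\psi_k=\sum_{l\ne k}\frac{z_lJ_{lk}}{z_k-z_l}\,\psi_l .$$

Let $\Xi_s\ge1$ be the least number such that the left side of Eq. (7), evaluated at $(v_s,b_s,X_s)$, is at most $\Xi_sN^{-1/2}$ for all $l\ge1$. Deterministically $\Xi_s\lesssim\sqrt N$. Lemma 2 therefore gives $\mathbb E\,\Xi_s^3\lesssim1$, conditionally on $(\theta,v,v')$. For $k\ge1$,
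$$|\dot z_k|\lesssim\epsilon\,\Xi_s^2/N,\qquad\sqrt N[\dot\psi_k]\lesssim\epsilon\,\Xi_s^3\,(1+\Delta_k/N). \tag{10}$$
In the term $l=0$ we used $[\psi_0]\le2$ and the factor $|z_k-z_0|$ in the bound on $\beta_k$.

Integrate Eq. (10) over $s$ and apply Markov's inequality. With probability $1-o(1)$, both of the following hold:

* Every eigenvalue moves by at most $N^{-1.45}$. So if $\Delta_k\le N^{1.1}$ at either endpoint, $\Delta_k$ changes only by a factor $1+o(1)$ along the path.
* For every such $k\ge1$, the amplitude $\sqrt N[\psi_k]$ changes by $O(N^{-0.35})$, which is less than $\delta$.

### D. Proof of Theorem 2

Define three counts:

* $Z^+=\mathcal N(h-\delta)$;
* $Z$ counts the states with $\sqrt N[\psi_n]>h$ and $\Delta_n\le N^{1.1}$;
* $Z^-$ counts those with $\sqrt N[\psi_n]>h+\delta$ and $\Delta_n\le N^{1.1}/2$.

Then $Z^-\le Z\le\mathcal N(h)\le Z^+$. The hypothesis on $\Lambda$, Eq. (4) and the bound $\mathbb E\Delta_0\lesssim N$ give
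$$\mathbb E(Z^+-Z^-)=o(\Lambda). \tag{11}$$
The coupling gives $Z(W_1)\le1+Z^+(W_0)$ with probability $1-o(1)$.

Suppose $\Lambda\to\infty$. Put $z=Z/\Lambda$ and $F(z)=\min(z,2)$. Equations (8) and (11) yield
$$\mathbb E[zF(z)]=\mathbb E\,F(z(W_1))+o(1)\le\mathbb E\,F(z)+o(1).$$
Since $\mathbb Ez\to1$, it follows that $\mathbb E[(z-1)(F(z)-1)]\le o(1)$. The integrand is at least $\min(1,(z-1)^2)$, so $z\to1$ in probability.

Suppose instead that $\Lambda\to\mu$. With probability $1-o(1)$, state $0$ is counted in $Z(W_1)$, by construction and Lemma 2. It is counted in $Z^-(W_0)$ with probability at most $\sup\chi=o(1)$, by Eq. (9). Hence also $Z(W_1)\ge1+Z^-(W_0)$ with probability $1-o(1)$.

By Eq. (11), $Z(W_1)=1+Z(W_0)$ with probability $1-o(1)$. For every bounded $F$, therefore,
$$\mathbb E[ZF(Z)]=\mu\,\mathbb E\,F(Z+1)+o(1).$$
The laws of $Z$ are tight, and this identity characterizes the Poisson law. In both cases Eq. (11) lets us replace $Z$ by $\mathcal N(h)$. ∎

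## V. WAVEFUNCTION INTENSITY STATISTICS

### A. The tail in a single system

Put $G_\theta=R(\theta)g/\sqrt{d(\theta)}$. This Gaussian vector has covariance $P/d$. By Bernstein's inequality, $|G_\theta|^2=N(1+O(N^{-2/5}))$ outside an event of superpolynomially small probability.

Equation (6) then shows that, for $h\le L$, the mean $\Lambda(h)$ lies between the two values of
$$(1+o(1))\,N\int\frac{d\theta}{2\pi}\,d(\theta)\Pr\big([G_\theta]>h\pm\delta\big)+O(N^{-10}). \tag{12}$$
The same comparison applies when two such amplitude conditions are imposed together.

For one test state $|x\rangle$, the probability in Eq. (12) is $e^{-h^2/S(x,\theta)}$ at threshold $h$. Since $\gamma^2/5\le S\le5/\gamma^2$, shifts of $h$ by $O(\delta)$ change it by a factor $1+o(1)$. Theorem 2 gives, in probability,
$$\#\{n:N|\langle x|\psi_n\rangle|^2>Y\}=(1+o(1))\,N\int\frac{d\theta}{2\pi}\,d(\theta)\,e^{-Y/S(x,\theta)}, \tag{13}$$
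whenever $Y\le L^2$ and the right side diverges. Combined with Lemma 1(ii), this establishes the stretched tail of [2,5] within one realization, for as long as the predicted count is large.

### B. The peak of one eigenstate

In this subsection and the next two, $\gamma$ is as in Lemma 1. Let $H(x)=|\langle x|G_\theta\rangle|^2$, and put
$$\mathcal P_\theta(Y)=\Pr\big(\max_xH(x)>Y\big),\qquad\sigma(\theta)=\max_xS(x,\theta)\ge1 .$$

*Upper bound.* The function $H$ is the squared modulus of a holomorphic function times a Gaussian weight. So $H(x)$ is at most $e^{1/2L}$ times its average over the disc of radius $r=\sqrt{\hbar/L}$ about $x$.

Let $\Omega'$ be the $r$-neighborhood of a set $\Omega$, and suppose $S\le\sigma$ on $\Omega'$, with $\sigma\ge1$. For $\beta=(1-1/L)/\sigma$ we have $\mathbb E\,e^{\beta H(x)}\le L$ on $\Omega'$. Apply Jensen's inequality on the discs and then Markov's inequality. For bounded $y$ this gives
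$$\Pr\Big(\sup_\Omega H>yL\Big)\le CL^2N\,|\Omega'|\,N^{-y/\sigma}. \tag{14}$$

*Lower bounds.* A single point gives $\mathcal P_\theta(yL)\ge N^{-y/\sigma(\theta)}$. Anderson's inequality [16] states that increasing the covariance of a centered Gaussian cannot increase the probability of a symmetric convex set. With Lemma 1(iv) it gives
$$1-\mathcal P_\theta(yL)\le\big(1-N^{-y/(1-2\eta)}\big)^{N^{1-\eta}}. \tag{15}$$

Apply Eq. (14) separately to the neighborhoods in Lemma 1(i), of area $O(1/N)$, and to their complement. Letting $\eta\to0$, we obtain
$$\mathcal P_\theta(yL)=N^{-I_\theta(y)+o(1)},\qquad I_\theta(y)=\min\big(y-1,\ y/\sigma(\theta)\big), \tag{16}$$
uniformly in $\theta$ and locally uniformly in $y>1$.

*Local slope.* Let $\Phi$ be the normal distribution function. By Ehrhard's inequality [16], the function $\Psi(h)=\Phi^{-1}(1-\mathcal P_\theta(h^2))$ is concave.

Take any sequence of energies along which $\sigma(\theta)$ converges, and let $I_\infty$ be the limit of $I_\theta$. Equation (16) says that $\Psi(\sqrt{yL})/\sqrt L\to\sqrt{2I_\infty(y)}$. The derivatives of convergent concave functions are locally bounded, and they converge wherever the limit is differentiable. Since $\Psi\to\infty$,
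$$-\partial_Y\log\mathcal P_\theta(Y)=(1+o(1))\frac{\Psi\Psi'}{2\sqrt Y}. \tag{17}$$
At $Y=yL$ this slope is therefore bounded, uniformly in $\theta$ and locally uniformly in $y>1$. It tends to $I_\infty'(y)$ away from the kink of $I_\infty$.

### C. The brightest spot

Take $\mathcal A$ to be all coherent states. The bound on the slope makes the shifts by $\delta$ in Eq. (12) negligible, and it verifies the hypothesis of Theorem 2.

By Lemma 1, $\max_\theta\sigma(\theta)\to S_*$. For each $\eta>0$, the set where $\sigma(\theta)\ge S_*-\eta$ has measure bounded below. Integrating Eq. (16) gives
$$\Lambda(\sqrt{yL})=N^{1-I(y)+o(1)} .$$
The exponent is positive precisely when $y<y_*$. Theorem 2 proves part (a). Together with Markov's inequality for $y>y_*$, it gives $\max_nH_n/L\to y_*$.

Suppose $S_*>2$. Away from the orbits with $S_p=S_*$, Lemma 1 gives $S\le S'$ for some $S'<S_*$. Choose $y$ with $\max(2,S')<y<S_*$. By Eq. (14), the expected number of eigenstates exceeding $yL$ in that region tends to zero.

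Suppose $S_*<2$, and choose $S_*<y<2$. The expected number exceeding $yL$ on a given orbit is at most $N^{1-y/S_*+o(1)}$, which tends to zero. This proves (b).

For (c), define $m_N$ by $\Lambda(\sqrt{m_N})=1$, so that $m_N\sim y_*L$.

* If $S_*<2$, then $I_\theta(y)=y-1$ near $y=2$ for all $\theta$. The slope in Eq. (17) tends to $1$.
* If $S_*>2$, energies with $\sigma(\theta)<S_*-\eta$ contribute $o(1)$ to $\Lambda$. For small $\eta$, the remaining energies have $I_\theta(y)=y/\sigma(\theta)$ near $y_*$. Their slopes are $1/S_*+O(\eta)+o(1)$.

In both cases $\Lambda(\sqrt{m_N+\ell u})\to e^{-u}$. By Theorem 2, the probability that no eigenstate exceeds this level tends to $\exp(-e^{-u})$.

### D. Counting visible scars

Fix $p$ and a small $\eta>0$. By Eq. (15), with probability tending to one every eigenstate has $H_n>(1-\eta)L$. By Eq. (14) and Lemma 1, the expected number exceeding this level on $p$ is at most $N^{1-(1-\eta)/S_p+o(1)}$. Markov's inequality gives the upper bound in (d).

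For the lower bound, take $x_1=x_0+\sqrt\hbar\,\zeta$, with $x_0$ and $\zeta$ attaining the maximum in Eq. (2). Put $Y=(1+\eta)L$, with $1+\eta<S_p$. By Eq. (13), the number of eigenstates with intensity above $Y$ at $x_1$ is asymptotic to its mean, $N^{1-(1+\eta)/S_p+o(1)}$. It remains to show that few of them also exceed $Y$ off $p$.

In the Gaussian calculation, energies with $S(x_1,\theta)<1/2$ contribute $o(1)$ to the expected count. So does the event $H(x_1)>3LS(x_1,\theta)$. In the remaining cases, write
$$\langle x|G_\theta\rangle=\frac{K(x,x_1)}{K(x_1,x_1)}\langle x_1|G_\theta\rangle+G^\perp(x),$$
where $G^\perp$ is independent of $\langle x_1|G_\theta\rangle$. By Lemma 1(iii), the first term is $o(\sqrt L)$ uniformly off $p$. Anderson's inequality and Eq. (16) give
$$\Pr\big(\max|G^\perp|^2>(1+\eta/2)L\big)\le\mathcal P_\theta\big((1+\eta/2)L\big)\to0 .$$
The expected number of exceptions is thus a vanishing fraction of the count. All the other counted states peak on $p$. Letting $\eta\to0$ proves (d).

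### E. Polynomially weak noise

Now assume only $N^{-\kappa}\le\gamma\to0$. Choose $x_1$ as above on an orbit with $S_p=S_*$, and pass to a subsequence on which $e^{i\phi}$ converges.

Propagation for fixed times determines the limit of each Fourier coefficient of the positive measures $K(x_1,x_1)\,d\theta$ and $d(\theta)\,d\theta$. These measures converge weakly to $S_{\rm lin}(\zeta,\tau\theta-\phi)\,d\theta$ and $d\theta$, respectively.

On a small arc about the peak, therefore, $\int K\ge(S_*-\eta)\int d$. It follows that the energies with $S(x_1,\theta)>S_*-2\eta$ carry a weight $\int K\ge c_\eta>0$.

The integrand in Eq. (13) is $K\,S^{-1}e^{-Y/S}$. The function $S^{-1}e^{-Y/S}$ increases for $S\le Y$, and it is at least $\gamma^2/5e$ for $Y\le S\le5/\gamma^2$. For $Y=(S_*-3\eta)L$, the right side of Eq. (13) is thus at least
$$c'_\eta N\min\big(N^{-(S_*-3\eta)/(S_*-2\eta)},\ \gamma^2\big),$$
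which diverges. So with probability tending to one, some eigenstate exceeds $Y$. This proves (e) and completes the proof of Theorem 1. ∎

## VI. CONCLUSION

In a typical realization, the linearized dynamics of the periodic orbits fixes the far tail of the peak intensities, the largest intensity, and the number of visible scars.

The result sharpens the ensemble-averaged picture of [2,5] in two ways. First, the regime $\log N\ll Y\ll N$, for which the phase-space-averaged scar tail was derived there, contains no eigenstate of a typical single system. Second, the scar tail overtakes the Porter–Thomas tail at $Y\sim S_*\log N/(S_*-1)$, which lies below the largest intensity exactly when $S_*>2$. Even when $S_*<2$, each orbit remains visible as the highest peak of a power of $N$ eigenstates.

We have not treated time-reversal symmetry, the fluctuations at $S_*=2$, or upper bounds for polynomially weak noise. Whether Theorem 1 holds for a generic map with no noise at all remains open.
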